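\documentclass[10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,indentfirst}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\h}{\mathscr{H}}
\newcommand{\ff}{\varphi}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short proof of the stability criterion for ground states of the
rotation-generalized Benjamin-Ono equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Esfahani and Levandosky showed that ground states of the rotation-generalized
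Benjamin-Ono equation are orbitally stable when the least action satisfies
$d''(c)>0$, and unstable along a smooth branch when $d''(c)<0$. We give short,
self-contained proofs. The first uses the Arzel\`a-Ascoli theorem in place of
concentration compactness, and the second needs no modulation theory.
\end{abstract}

\section{Introduction}

The subject of this paper is the rotation-generalized Benjamin-Ono equation
\begin{equation}\label{rgbo}
(u_t+\beta\h u_{xx}+(f(u))_x)_x=\gamma u,\qquad x\in\R,\ t>0.
\end{equation}
Here $\beta,\gamma>0$, $\h$ is the Hilbert transform, and $f\in C^1(\R)$
satisfies $f(\lambda r)=\lambda^pf(r)$ for all $\lambda>0$, with $p>1$. For
quadratic $f$ the equation describes long internal waves in deep water under
rotation, and for $\gamma=0$ it reduces to the generalized Benjamin-Ono equation.

The Cauchy problem is posed in $X_s=\{u\in H^s;\ \partial_x^{-1}u\in H^s\}$,
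$s>3/2$, where Linares and Milan\'es \cite{LM} proved local well-posedness in the
quadratic case. Solutions in this class conserve
\[
E(u)=\int_\R\frac\beta2(D_x^{1/2}u)^2+\frac\gamma2(\partial_x^{-1}u)^2+F(u)\dd x
\qquad\text{and}\qquad Q(u)=\frac12\int_\R u^2\dd x,
\]
where $F'=f$ and $F(0)=0$. Solitary waves of speed $c$ are the nonzero critical
points of the action $S_c=E-cQ$. Those of least action form the set $\G_c$ of
ground states, and their action is denoted by $d(c)$.

The main theorem of Esfahani and Levandosky \cite[Theorem 6.1]{EL} says that
$\G_c$ is stable if $d''(c)>0$. We prove it as Theorem \ref{stab}; the whole
proof is in Sections 2 and 3. Section 4 proves the other half of their criterion
\cite[Theorems 7.1 and 7.2]{EL}. No result of \cite{EL} is used.

The stability proof in \cite{EL} applies the concentration compactness lemma
\cite{Lions} to two minimization problems, shows that the problems are equivalent,
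and inverts $d$ to assign a speed to each function near $\G_c$. The shortest
variational route known to us is that of Shatah \cite{Shatah}, as developed for
Schr\"odinger equations by Colin and Ohta \cite{CO}; see also \cite{Hayashi}. It
traps the solution between potential wells for two neighboring parameters, and
gets compactness on the Nehari manifold from the lemmas of Lieb \cite{Lieb} and
Brezis and Lieb \cite{BL}. We keep Shatah's trapping idea, applied to level sets of
the nonlinear term as in \cite{EL}. The saving is in compactness, which is most of
the work. A minimizing sequence almost solves the integral form of the solitary
wave equation, so it is close to a sequence bounded in $H^1$. We center that
sequence at its maxima and apply the Arzel\`a-Ascoli theorem, after which the usual
comparison of norms gives strong convergence. No vanishing lemma, splitting
argument, Nehari manifold or Lagrange multiplier is needed.

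The instability proof in \cite{EL} follows Gon\c calves Ribeiro \cite{GR} and goes
back to \cite{SS,GSS,BSS}. It constructs a modulation parameter by the implicit
function theorem, then a vector field depending on that parameter, and then the
flow of the field. Ohta \cite{Ohta1,Ohta2} removed the flow, and we borrow from
\cite{Ohta2} the use of concavity along straight segments. We also remove the
modulation parameter and the vector field. Our Liapunov functional is
$\sup_y\int u(x+y)w(x)\dd x$, for one fixed function $w$ near the ground state.
With $w$ equal to the wave, this measures the $L^2$ distance to its orbit, familiar
in stability theory since Benjamin \cite{Benjamin}. We are not aware of an earlier
use with a displaced $w$ to prove instability.

\begin{remark}\label{scope}
The definition of stability in \cite{EL} also asks that solutions be global in
$X_s$. The proof given there establishes closeness to $\G_c$ for as long as the
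solution exists, and does not address continuation. Theorem \ref{stab} has the same
scope. Section 5, which has no counterpart in \cite{EL}, shows that continuation
holds for quadratic $f$, and that it fails for large $s$ if $f$ is not a
polynomial. In the remaining cases it is an assumption on the Cauchy problem,
which we do not prove.
\end{remark}

\section*{Notations}

The energy space is $\X=\{u\in H^{1/2}(\R);\ \partial_x^{-1}u\in L^2(\R)\}$, with
norm $\|u\|_\X=\|u\|_{H^{1/2}}+\|\partial_x^{-1}u\|_{L^2}$, and $\dist$ refers to
this norm. By Sobolev's inequality $\X\subset L^q$ for $2\le q<\infty$. Truncating
the Fourier transform shows that $X_\infty=\bigcap_sX_s$ is dense in $\X$.

Brackets $\ip{\cdot}{\cdot}$ stand for the $L^2$ product and for the pairing of
$\X^*$ with $\X$. We write $\tau_yu=u(\cdot+y)$ and
$\mathcal O_\ff=\{\tau_y\ff;\ y\in\R\}$. The speed is omitted from the notation when
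it equals $c$.

\section{Solitary Waves and Ground States}

Throughout, $c<c_*=3(\beta^2\gamma/4)^{1/3}$. Let $\Lambda_c$ be the Fourier
multiplier with symbol $\beta|\xi|-c+\gamma\xi^{-2}$. Since $c_*$ is the minimum of
$\beta|\xi|+\gamma\xi^{-2}$, this symbol is comparable to $1+|\xi|+\xi^{-2}$. Hence
$\Lambda:\X\to\X^*$ is an isomorphism, and $\Lambda^{-1}$ maps $H^j$ boundedly into
$H^{j+1}$. Put
\[
I_c(u)=\ip{\Lambda_cu}{u},\qquad K(u)=-(p+1)\int_\R F(u)\dd x=-\int_\R uf(u)\dd x.
\]
Then $I^{1/2}$ is an equivalent Hilbert norm on $\X$, and
\[
S=\frac12I-\frac1{p+1}K,\qquad S'(u)=\Lambda u+f(u).
\]
A solitary wave $\ff$ satisfies $\ip{S'(\ff)}{\ff}=0$, that is, $K(\ff)=I(\ff)>0$.
We therefore assume that $K$ takes a positive value, as otherwise there are no
solitary waves. Define
\begin{equation}\label{m}
m(c)=\inf_{K(u)>0}\frac{I_c(u)}{K(u)^{2/(p+1)}},\qquad
k(c)=m(c)^{\frac{p+1}{p-1}},\qquad d(c)=\frac{p-1}{2(p+1)}k(c).
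\end{equation}
These numbers are positive because $\X\subset L^{p+1}$. Theorem \ref{exist} will
show that $d(c)$ is indeed the least action. By the definition of $m$,
\begin{equation}\label{W}
W(u):=\left(\frac{I(u)}k\right)^{\frac{p+1}2}-\frac{K(u)}k\ge0
\qquad\text{for all }u\in\X.
\end{equation}
The functionals $I$, $K$, $S$ and $W$ are $C^2$ on $\X$, and their first two
derivatives are bounded on bounded sets. We read off two facts from \eqref{W}:
\begin{align}
K(u)=k(c)\quad&\Longrightarrow\quad S_c(u)\ge d(c),\label{barrier}\\
\ff\text{ is a solitary wave}\quad&\Longrightarrow\quad
I(\ff)=K(\ff)\ge k\ \text{ and }\ S(\ff)\ge d.\label{lower}
\end{align}

\begin{theorem}\label{exist}
If $I(u_n)\to k$ and $K(u_n)\to k$, then a subsequence of $u_n$ converges in $\X$,
after translations, to a ground state. Moreover $\G_c$ is nonempty, and $I=K=k$ and
$S=d$ on $\G_c$.
\end{theorem}

\begin{proof}
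The sequence is bounded in $\X$ and $W(u_n)\to0$. For $\|v\|_\X\le1$ and
$0<r\le1$, Taylor's formula gives
\[
0\le W(u_n-rv)\le W(u_n)-r\ip{W'(u_n)}{v}+Cr^2.
\]
Thus $\limsup\|W'(u_n)\|_{\X^*}\le Cr$ for every such $r$, and $W'(u_n)\to0$. Since
\[
\frac k{p+1}W'(u)=\left(\frac{I(u)}k\right)^{\frac{p-1}2}\Lambda u+f(u),
\]
it follows that $S'(u_n)\to0$ in $\X^*$. Now set
\[
v_n=u_n-\Lambda^{-1}S'(u_n)=-\Lambda^{-1}f(u_n).
\]
The first expression shows that $v_n-u_n\to0$ in $\X$, so $I(v_n)\to k$,
$K(v_n)\to k$ and $S'(v_n)\to0$. The second shows that $v_n$ is bounded in $H^1$,
because $f(u_n)$ is bounded in $L^2$.

Translate $u_n$ and $v_n$ so that $|v_n|$ is largest at the origin. Then
\[
K(v_n)\le C|v_n(0)|^{p-1}\|v_n\|_{L^2}^2,
\]
so $\liminf|v_n(0)|>0$. Along a subsequence, $v_n$ converges to some $\ff$ weakly
in $\X$ and, by the Arzel\`a-Ascoli theorem, locally uniformly. In particular
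$\ff\ne0$. The functions $f(v_n)$ are bounded in $L^2$ and converge locally
uniformly to $f(\ff)$, hence also weakly in $L^2$. Therefore $S'(\ff)=0$.

By \eqref{lower} and weak convergence, $k\le I(\ff)\le\lim I(v_n)=k$. The Hilbert
norms converge, so $v_n\to\ff$ and $u_n\to\ff$ in $\X$. Also $S(\ff)=d$, and $\ff$
is a ground state by \eqref{lower}.

A minimizing sequence for $m$, scaled so that $K(u_n)=k$, satisfies the hypothesis.
So $\G_c$ is nonempty and the least action is $d$. On $\G_c$, the relations $S=d$
and $I=K$ give $I=K=k$.
\end{proof}

\section{Stability}

We recall the notion of stability from \cite{EL}, separating its two requirements.

\begin{definition}\label{def}
A set $\Omega\subset\X$ is $\X$-stable if to each $\varepsilon>0$ there corresponds
$\delta>0$ such that, whenever $u_0\in X_s$, $s>3/2$, and
$\dist(u_0,\Omega)<\delta$, the solution of \eqref{rgbo} starting at $u_0$
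\begin{itemize}
\item[(a)] satisfies $\sup_t\dist(u(t),\Omega)<\varepsilon$ on its interval of
existence, and
\item[(b)] exists in $X_s$ for all $t\ge0$.
\end{itemize}
A set without this property is $\X$-unstable.
\end{definition}

Requirement (b) was discussed in Remark \ref{scope}. We prove (a) for every class
of solutions that are continuous in $\X$ and conserve $E$ and $Q$.

\begin{theorem}\label{stab}
Let $\beta>0$, $\gamma>0$, $c<c_*$ and $d''(c)>0$. For each $\varepsilon>0$ there is
$\delta>0$ with the following property. If $0<T\le\infty$, $u\in C([0,T);\X)$
conserves $E$ and $Q$, and $\dist(u(0),\G_c)<\delta$, then
\[
\sup_{0\le t<T}\dist(u(t),\G_c)<\varepsilon.
\]
\end{theorem}

\begin{lemma}\label{slope}
If $d$ is differentiable at $c$, then $d'(c)=-Q(\ff)$ for every $\ff\in\G_c$.
\end{lemma}

\begin{proof}
We have $K(\ff)=k$ and $I_\omega(\ff)=k-2(\omega-c)Q(\ff)$. Using $\ff$ as a trial
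function in \eqref{m} gives
\[
d(\omega)\le d(c)\left(1-\frac{2(\omega-c)Q(\ff)}k\right)^{\frac{p+1}{p-1}},
\qquad\omega<c_*.
\]
Equality holds at $\omega=c$, so the two sides have the same derivative there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
By Theorem \ref{exist} and the translation invariance of $\G_c$, there is $\eta>0$
such that
\begin{equation}\label{near}
|K(v)-k|<\eta\ \text{ and }\ |S(v)-d|<\eta
\quad\Longrightarrow\quad\dist(v,\G_c)<\varepsilon/2.
\end{equation}
By Lemma \ref{slope}, $d'(c)<0<d''(c)$. So we may fix a small $h>0$ such that, for
all $\ff\in\G_c$,
\begin{gather*}
k-\eta<k(c+h)<K(\ff)<k(c-h)<k+\eta,\\
S_{c\pm h}(\ff)=d(c)\pm hd'(c)<d(c\pm h).
\end{gather*}
The functionals $K$, $S$ and $S_{c\pm h}$ are constant on the bounded set $\G_c$ and
uniformly continuous on bounded sets. Hence there is $\delta>0$ such that
$\dist(u(0),\G_c)<\delta$ implies, at $t=0$,
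\[
|S(u(t))-d|<\eta,\qquad S_{c\pm h}(u(t))<d(c\pm h),\qquad
k(c+h)<K(u(t))<k(c-h).
\]
The first two conditions persist by conservation of $E$ and $Q$. By the second one
and \eqref{barrier} at the speeds $c\pm h$, the continuous function $K(u(t))$ never
takes the values $k(c\pm h)$. So the third persists too, and \eqref{near} applies
to $u(t)$ for every $t<T$.
\end{proof}

\section{Instability}

Equation \eqref{rgbo} reads $u_t=-\partial_xE'(u)$. In this section a solution is
any $u\in C([0,T);\X)$ that conserves $E$ and $Q$ and satisfies
\begin{equation}\label{weak}
\frac{\rm d}{{\rm d}t}\ip{u(t)}{g}=\ip{E'(u(t))}{g'}\qquad\text{for all }g\in H^{3/2}.
\end{equation}
This makes sense because $\partial_x$ maps $H^{3/2}$ onto $\X$, and it covers the
solutions in $X_s$, $s>3/2$.

\begin{theorem}\label{inst}
Let $\ff\in\G_c$ and $L=S''(\ff)$. Assume that some $\psi\in H^{3/2}$ satisfies
\[
\ip{\psi'}{\ff}=0\qquad\text{and}\qquad\ip{L\psi'}{\psi'}<0.
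\]
Then there are $\varepsilon>0$ and data $u_0\in X_\infty$ arbitrarily close to
$\ff$ in $\X$ for which no solution satisfies
$\dist(u(t),\mathcal O_\ff)<\varepsilon$ for all $t\ge0$. In particular
$\mathcal O_\ff$ is $\X$-unstable.
\end{theorem}

\begin{lemma}\label{w}
Under these assumptions there are $w\in H^{3/2}$ and $a>0$ such that
\begin{itemize}
\item[(i)] $\ip{Lw'}{w'}<0<\ip{K'(\ff)}{w'}$,
\item[(ii)] $\ip{\ff-\tau_y\ff}{w}\ge a\min\{y^2,1\}$ for all $y\in\R$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\ip{K'(\ff)}{\psi'}$ were zero, then so would be $\ip{I'(\ff)}{\psi'}$, since
$S'(\ff)=0$. As $\ff$ minimizes $W$, we would get the contradiction
\[
0\le\ip{W''(\ff)\psi'}{\psi'}=\frac{p+1}k\ip{L\psi'}{\psi'}.
\]
Changing the sign of $\psi$ if necessary, we thus have $\ip{K'(\ff)}{\psi'}>0$.

Take $w=\ff+\theta\psi$ with $\theta>0$. The equation $\ff=-\Lambda^{-1}f(\ff)$
gives $\ff\in H^1$ and then $\ff\in H^2$, so $\ff'\in\X$. Differentiating
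$S'(\tau_y\ff)=0$ and $K(\tau_y\ff)=k$ yields $L\ff'=0$ and
$\ip{K'(\ff)}{\ff'}=0$. This proves (i) for every $\theta>0$.

The quotient of $\ip{\ff-\tau_y\ff}{\ff}=\frac12\|\ff-\tau_y\ff\|_{L^2}^2$ by
$\min\{y^2,1\}$ is continuous and positive for $y\ne0$, with positive limits at $0$
and $\pm\infty$. So it has a positive lower bound. The function
$\ip{\ff-\tau_y\ff}{\psi}$ is bounded, is $C^2$, and vanishes with its derivative at
$y=0$. So it is $O(\min\{y^2,1\})$. Hence (ii) holds for small $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inst}]
Let $\mathscr D=\{v\in\X;\ S(v)<d,\ K(v)<k\}$. By \eqref{barrier}, a solution that
starts in $\mathscr D$ stays there. The set is open and contains $\lambda\ff$ for
$0<\lambda<1$, so it contains data $u_0\in X_\infty$ arbitrarily close to $\ff$.

By (i), there are $\sigma>0$ and a ball $B\subset\X$ centered at $\ff$ such that,
for $v\in B$, the function $r\mapsto S(v+rw')$ is concave on $[0,\sigma]$ and
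$K(v+\sigma w')>k$. If also $v\in\mathscr D$, then $K(v+rw')=k$ for some
$r\in(0,\sigma)$. By \eqref{barrier} and concavity,
$d\le S(v+rw')\le S(v)+r\ip{S'(v)}{w'}$. Thus
\begin{equation}\label{push}
\ip{S'(v)}{w'}\ge\frac{d-S(v)}\sigma\qquad\text{for }v\in B\cap\mathscr D.
\end{equation}

Define the Lipschitz functional
\[
A(u)=\sup_{y\in\R}\ip{\tau_yu}{w}.
\]
We claim that if $\varepsilon$ is small and $\dist(u,\mathcal O_\ff)<\varepsilon$,
then the supremum is attained at a translate $\tau_yu\in B$. We may suppose that
$\|u-\ff\|_\X<\varepsilon$. Letting $y\to\infty$ in (ii) gives $\ip{\ff}{w}\ge a$,
so $\ip uw>0$ for small $\varepsilon$. As $\ip{\tau_yu}{w}\to0$ for $|y|\to\infty$,
a maximizer $y$ exists. It satisfies
\[
a\min\{y^2,1\}\le\ip{u-\tau_yu}{w}+2\varepsilon\|w\|_{L^2}\le2\varepsilon\|w\|_{L^2}.
\]
Hence $y$, and with it $\|\tau_yu-\ff\|_\X\le\varepsilon+\|\tau_y\ff-\ff\|_\X$,
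tends to zero with $\varepsilon$. This proves the claim.

Now let a solution with $u_0\in\mathscr D$ satisfy
$\dist(u(t),\mathcal O_\ff)<\varepsilon$ on $[0,T)$. Fix $t$, and let
$v=\tau_yu(t)\in B\cap\mathscr D$ be a maximizing translate. Maximality in $y$
gives $\ip{v}{w'}=0$, so $\ip{E'(v)}{w'}=\ip{S'(v)}{w'}$. Using the same $y$ at time
$t+h$, we obtain from \eqref{weak}
\[
A(u(t+h))-A(u(t))\ge\ip{u(t+h)-u(t)}{\tau_{-y}w}=h\ip{S'(v)}{w'}+o(h).
\]
By \eqref{push}, the lower right derivative of the continuous function $A(u(t))$ is
everywhere at least $\mu=(d-S(u_0))/\sigma>0$. Consequently
\[
A(u_0)+\mu t\le A(u(t))\le\|u_0\|_{L^2}\|w\|_{L^2},\qquad0\le t<T,
\]
and $T$ is finite.
\end{proof}

The passage from $d''(c)<0$ to a function $\psi$ is the usual computation, as in
\cite{EL}. It requires only one derivative of the branch.

\begin{theorem}\label{inst2}
Let $\omega\mapsto\ff_\omega\in\G_\omega$ be defined near $c$ and differentiable at
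$c$ as a map into $\X$. If $d''(c)<0$, then $\mathcal O_{\ff_c}$ is $\X$-unstable.
\end{theorem}

\begin{proof}
Write $\ff=\ff_c$ and $z=\partial_\omega\ff_\omega|_{\omega=c}$. Differentiating
$S_c'(\ff_\omega)=(\omega-c)\ff_\omega$ and $d'(\omega)=-Q(\ff_\omega)$ gives
$Lz=\ff$ and $\ip{\ff}{z}=-d''(c)>0$. Let $b=\|\ff\|_{L^2}^2/\ip{\ff}{z}>0$ and
$\psi=\partial_x^{-1}(\ff-bz)\in H^{3/2}$. Then $\ip{\psi'}{\ff}=0$. Since
$\ip{L\ff}{\ff}=I(\ff)-pK(\ff)=(1-p)k$, we also have
\[
\ip{L\psi'}{\psi'}=(1-p)k-b\|\ff\|_{L^2}^2<0,
\]
and Theorem \ref{inst} applies.
\end{proof}

\section{Continuation of Solutions}

This section concerns only requirement (b) of Definition \ref{def}, and nothing
above depends on it. For $f(u)=\kappa u^2$ we adapt the classical argument for the
Benjamin-Ono equation \cite{ABFS,Ponce}. We quote three facts, in which $s>3/2$.
\begin{itemize}
\item[(F1)] Equation \eqref{rgbo} is locally well-posed in $X_s$, for a time bounded
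below in terms of $\|u_0\|_{X_s}$ \cite{LM}. The linear terms being skew-adjoint,
the commutator estimate of \cite{KP} gives
$\frac{\rm d}{{\rm d}t}\|u\|_{H^s}^2\le C\|u_x\|_{L^\infty}\|u\|_{H^s}^2$.
\item[(F2)] $\|u_x\|_{L^\infty}\le C(1+\|u\|_{H^{3/2}})\log({\rm e}+\|u\|_{H^s})$
\cite{BW}.
\item[(F3)] Smooth solutions of $u_t+\beta\h u_{xx}+\kappa(u^2)_x=0$ conserve a
functional $J(u)=\|D_x^{3/2}u\|_{L^2}^2+R(u)$, where $R$ is a linear combination of
the integrals of $uu_x^2$, $u(\h u_x)^2$, $u^3\h u_x$, $u^2\h(uu_x)$ and $u^5$
\cite{ABFS,Ponce}. The densities are also displayed in \cite[Section 1.1]{TV}.
\end{itemize}

\begin{proposition}
If $f(u)=\kappa u^2$, then all solutions in $X_s$, $s>3/2$, are global. Hence
$d''(c)>0$ implies that $\G_c$ satisfies both (a) and (b).
\end{proposition}

\begin{proof}
Conservation of $E$ and $Q$ bounds $\|u(t)\|_\X$, because
$\|u\|_{L^3}^3\le C\|u\|_{L^2}^2\|u\|_{H^{1/2}}$. Thus $u$ and $g=\partial_x^{-1}u$
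are bounded in $L^q$ for $2\le q<\infty$. With $N=1+\|u\|_{H^{3/2}}$, interpolation
gives $\|u_x\|_{L^4}\le C\|u\|_{H^{5/4}}\le CN^{3/4}$.

Suppose first that $u_0\in X_{s+2}$. By (F3) and the skew-symmetry of
$\partial_x^{-1}$,
\[
\frac{\rm d}{{\rm d}t}J(u)=\gamma\ip{J'(u)}{g}=\gamma\ip{R'(u)}{g}.
\]
Each term of $R(u)$ and of $\ip{R'(u)}{g}$ contains $u_x$ at most twice, so both are
$O(N^{3/2})$ by H\"older's inequality. Gronwall's lemma then bounds $N$ on bounded
time intervals, in terms of $\|u_0\|_{X_s}$. By (F1) and (F2), the norms of $u$ in
$X_s$ and $X_{s+2}$ are bounded on such intervals, each in terms of its initial
value. So $u$ is global. The bound in $X_s$ passes to all data in $X_s$ by density
and continuous dependence, and those solutions are global as well.
\end{proof}

\begin{proposition}
If $f$ is not a polynomial and $s$ is large, then the data in $X_\infty$ for which
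there is no solution in $C([0,T];X_s)$, for any $T>0$, are dense in $\X$.
\end{proposition}

\begin{proof}
Fix an integer $n>p$ and let $s>2n+2$. By homogeneity, $f$ is not $C^n$ near $0$.
Given a solution $u\in C([0,T];X_s)$, put $g(t)=t^{-1}\int_0^tf(u(t'))\dd t'$.
Integrating the equation in time gives $\|g(t)\|_{H^{s-1}}\le C/t$. Since $u_t$ is
bounded in $L^2$, also $\|g(t)-f(u_0)\|_{L^2}\le Ct$. By interpolation,
\[
\|g(t)-g(t/2)\|_{H^{\theta(s-1)}}\le Ct^{1-2\theta},\qquad0<\theta<1/2.
\]
Summing over dyadic $t$, with $\theta$ close to $1/2$, shows that $f(u_0)\in C^n$.
This is impossible if $u_0$ has a simple zero. But every $u_0\in X_\infty$ has a
zero, by Rolle's theorem applied to $\partial_x^{-1}u_0$. Adding an arbitrarily
small multiple of a translate of $x{\rm e}^{-x^2}$ makes that zero simple.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ABFS} L. Abdelouhab, J. L. Bona, M. Felland and J.-C. Saut, Nonlocal models
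for nonlinear, dispersive waves, Physica D 40 (1989), 360--392.

\bibitem{Benjamin} T. B. Benjamin, The stability of solitary waves, Proc. Roy. Soc.
London A 328 (1972), 153--183.

\bibitem{BSS} J. L. Bona, P. E. Souganidis and W. A. Strauss, Stability and
instability of solitary waves of Korteweg-de Vries type, Proc. Roy. Soc. London A
411 (1987), 395--412.

\bibitem{BL} H. Brezis and E. Lieb, A relation between pointwise convergence of
functions and convergence of functionals, Proc. Amer. Math. Soc. 88 (1983), 486--490.

\bibitem{BW} H. Brezis and S. Wainger, A note on limiting cases of Sobolev embeddings
and convolution inequalities, Comm. Partial Differential Equations 5 (1980), 773--789.

\bibitem{CO} M. Colin and M. Ohta, Stability of solitary waves for derivative
nonlinear Schr\"odinger equation, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 23
(2006), 753--764.

\bibitem{EL} A. Esfahani and S. Levandosky, Solitary waves of the
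rotation-generalized Benjamin-Ono equation, arXiv:1105.5369.

\bibitem{GR} J. M. Gon\c calves Ribeiro, Instability of symmetric stationary states
for some nonlinear Schr\"odinger equations with an external magnetic field, Ann.
Inst. H. Poincar\'e Phys. Th\'eor. 54 (1991), 403--433.

\bibitem{GSS} M. Grillakis, J. Shatah and W. Strauss, Stability theory of solitary
waves in the presence of symmetry, I, J. Funct. Anal. 74 (1987), 160--197.

\bibitem{Hayashi} M. Hayashi, Stability of algebraic solitons for nonlinear
Schr\"odinger equations of derivative type: variational approach, arXiv:2011.08029.

\bibitem{KP} T. Kato and G. Ponce, Commutator estimates and the Euler and
Navier-Stokes equations, Comm. Pure Appl. Math. 41 (1988), 891--907.

\bibitem{Lieb} E. H. Lieb, On the lowest eigenvalue of the Laplacian for the
intersection of two domains, Invent. Math. 74 (1983), 441--448.

\bibitem{LM} F. Linares and A. Milan\'es, A note on solutions to a model for long
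internal waves in a rotating fluid, Mat. Contemp. 27 (2004), 101--115.

\bibitem{Lions} P.-L. Lions, The concentration-compactness principle in the calculus
of variations. The locally compact case, part 1, Ann. Inst. H. Poincar\'e Anal. Non
Lin\'eaire 1 (1984), 109--145.

\bibitem{Ohta1} M. Ohta, Instability of bound states for abstract nonlinear
Schr\"odinger equations, arXiv:1010.1511.

\bibitem{Ohta2} M. Ohta, Instability of solitary waves for nonlinear Schr\"odinger
equations of derivative type, arXiv:1408.5537.

\bibitem{Ponce} G. Ponce, On the global well-posedness of the Benjamin-Ono equation,
Differential Integral Equations 4 (1991), 527--542.

\bibitem{Shatah} J. Shatah, Stable standing waves of nonlinear Klein-Gordon
equations, Comm. Math. Phys. 91 (1983), 313--327.

\bibitem{SS} J. Shatah and W. Strauss, Instability of nonlinear bound states, Comm.
Math. Phys. 100 (1985), 173--190.

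\bibitem{TV} N. Tzvetkov and N. Visciglia, Gaussian measures associated to the higher
order conservation laws of the Benjamin-Ono equation, arXiv:1109.5291.

\end{thebibliography}
\end{document}
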